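\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{known}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Travelling waves in the half-plane for an ignition reaction-diffusion system with a line of fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the travelling waves of an ignition reaction-diffusion equation in a half-plane coupled with a diffusion equation on its boundary, a problem previously solved in a strip. Waves exist exactly for the speeds $c\ge c_*$, where $c_*$ is the limit of the strip speeds, and each speed carries one wave up to translation. The speed $c_*$ exceeds the planar speed if and only if the diffusivity on the line exceeds a threshold, which is always larger than the KPP threshold. We also determine the asymptotic shape of invasion.
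\end{abstract}

\section{Introduction}

Given $d,D,\mu>0$, we look for a speed $c\in\R$ and functions $\phi(x)$, $\psi(x,y)$ such that
\begin{equation}\label{orig}
\begin{cases}
-d\Delta\psi+c\partial_x\psi=f(\psi)& x\in\R,\ y>0,\\
-d\partial_y\psi(x,0)=\mu\phi(x)-\psi(x,0)& x\in\R,\\
-D\phi''+c\phi'=\psi(x,0)-\mu\phi(x)& x\in\R.
\end{cases}
\end{equation}
A \emph{wave} is a classical solution with $0\le\mu\phi,\psi\le1$ for which there is a function $\gamma$ with
\begin{equation}\label{limits}
\lim_{x\to-\infty}\psi(x+\gamma(y),y)=0,\qquad \lim_{x\to+\infty}\psi(x+\gamma(y),y)=1,\qquad\text{uniformly in }y.
\end{equation}
This is the bounded-width condition familiar from transition fronts \cite{BH}. We assume nothing on $\gamma$, and no monotonicity. A wave gives a solution $(\phi(x+ct),\psi(x+ct,y))$ of the evolution system
\begin{equation}\label{evol}
\begin{tikzpicture}[baseline=0pt]
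\draw (-6,0) -- (6,0) node[pos=0.5,above] {\small $-d\partial_y\psi=\mu\phi-\psi$} node[pos=0.5,below] {$\partial_t\phi-D\partial_{xx}\phi=\psi-\mu\phi$};
\node at (0,1.4) {$\partial_t\psi-d\Delta\psi=f(\psi)$};
\end{tikzpicture}
\end{equation}
The line is called the road and the half-plane the field.

This model is due to Berestycki, Roquejoffre and Rossi \cite{BRR1}. For $f$ of KPP type, they proved that the road speeds up propagation if and only if $D>2d$, and that the speed is of order $\sqrt D$ for large $D$. They then obtained the travelling waves \cite{BRR2} and the shape of invasion \cite{BRR3}. These results rest on linearisation at $0$, which does not determine the speed for the reactions considered here.

\begin{assumption}
$f\in\mathcal C^2([0,1])$ vanishes on $[0,\theta]\cup\{1\}$ and is positive on $(\theta,1)$, where $0<\theta<1$, and $f'(1)<0$. We extend it to a $\mathcal C^{1,1}$ function on $\R$, affine on each side of $[0,1]$.
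\end{assumption}

Set $\theta_1=(1+\theta)/2$. It is classical \cite{AW,FM} that exactly one pair $(c_0,g)$ solves
$$-dg''+c_0g'=f(g),\qquad g(-\infty)=0,\quad g(0)=\theta_1,\quad g(+\infty)=1,$$
and that $c_0>0$ and $g'>0$. Our starting point is the following result of Dietrich.

\begin{known}[{\cite[Theorem 3, Propositions 2.2 and 2.5]{D1}}]
Pose \eqref{orig} in the strip $0<y<L$, with $\partial_y\psi(x,L)=0$. There is exactly one speed $c_L>0$ for which there is a solution satisfying \eqref{limits} with $\gamma=0$. This \emph{strip wave} is unique up to translation, and $\phi',\partial_x\psi>0$ up to the boundary. Moreover $c_L$ is bounded from above independently of $L$.
\end{known}

Still in the strip, Dietrich \cite{D2} proved that $c_L/\sqrt D$ has a positive limit as $D\to\infty$, and Dietrich and Roquejoffre \cite{DR} studied the Cauchy problem. The passage to the half-plane is raised as an open question in \cite{D2}.

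The closest half-plane result is that of Caffarelli and Roquejoffre \cite{CR}, where the reaction is replaced by a free boundary condition. They construct one wave and prove that, for large $D$, it is faster than the planar front and its free boundary converges exponentially to an oblique line. For a single ignition equation with an absorbing boundary, Berestycki and Graham \cite{BG} construct a wave of speed $c_0$. To our knowledge the half-plane problem \eqref{orig} itself had remained open. We solve it for all values of the parameters. Write $m(c)=\sqrt{c^2/c_0^2-1}$.

\begin{thm}[Existence and uniqueness in the half-plane]\label{T1}
The limit $c_*=\lim_{L\to\infty}c_L$ exists and $c_*\ge c_0$. There is a wave of speed $c$ if and only if $c\ge c_*$. For each such $c$ the wave is unique up to translation in $x$, and $\phi',\partial_x\psi>0$. If $\gamma$ is defined by $\psi(\gamma(y),y)=\theta_1$, then as $y\to\infty$
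$$\psi(x+\gamma(y),y)\to g(c_0x/c)\ \text{ uniformly in }x,\qquad
\gamma'(y)\to\begin{cases}+m(c)&\text{if }c=c_*,\\-m(c)&\text{if }c>c_*.\end{cases}$$
\end{thm}

\begin{thm}[Effect of the diffusivity on the road]\label{T2}
There is $D_*\in(2d,\infty)$ such that $c_*(D)=c_0$ for $D\le D_*$, while $c_*$ is continuous and strictly increasing on $[D_*,\infty)$. The ratio $c_*(D)/\sqrt D$ is nonincreasing and has a positive limit as $D\to\infty$. The bound $2d$ is optimal: $D_*\to2d$ as $\mu\to\infty$, with $d$ and $f$ fixed.

In every strip, $c_L(D)$ is nondecreasing and $c_L(D)/\sqrt D$ is nonincreasing.
\end{thm}

\begin{thm}[Shape of invasion]\label{T3}
Let $\mathcal W$ be the convex hull of the half-disc $\{x^2+y^2\le c_0^2,\ y\ge0\}$ and the points $(\pm c_*,0)$. Let $(\phi,\psi)$ solve \eqref{evol} with continuous, compactly supported data $0\le\mu\phi,\psi\le1$, and assume that $\mu\phi,\psi\to1$ locally uniformly as $t\to\infty$. Then for every $\e\in(0,1)$
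$$\mu\phi,\psi\to1\ \text{ uniformly on }(1-\e)t\mathcal W,\qquad \mu\phi,\psi\to0\ \text{ uniformly outside }(1+\e)t\mathcal W.$$
The assumption holds if initially $\mu\phi,\psi\ge\theta'>\theta$ on a large enough half-disc centred on the road.
\end{thm}

\begin{rmq}
The set $\mathcal W$ is given by Huygens' principle: travel at speed $c_*$ on the road, then at speed $c_0$ in the field. This principle fails in the KPP case \cite{BRR3}. We do not compute $D_*$, nor do we prove that solutions of \eqref{evol} converge to a wave in a moving frame.
\end{rmq}

The remaining sections are arranged as follows.
\begin{itemize}
\item Section \ref{first} treats monotonicity, the shape at infinity and uniqueness.
\item Section \ref{exist} constructs the waves and proves Theorem \ref{T1}.
\item Section \ref{dep} proves Theorem \ref{T2}. The maximum principle does not directly compare different values of $D$, since $\phi''$ changes sign. We use an integral inequality between level sets instead.
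\item Section \ref{cauchy} proves Theorem \ref{T3}.
\end{itemize}

\section{First properties}\label{first}

Put $u(x)=\mu\phi(\sqrt d\,x)$, $v(x,y)=\psi(\sqrt d\,x,\sqrt d\,y)$ and $\kappa=1/\sqrt d$. Rescale $g$ likewise, divide all speeds by $\sqrt d$ and rename $D/d$ as $D$. The value $2d$ becomes $2$, and $U=(u,v)$ solves
\begin{equation}\label{S}
-\Delta v+cv_x=f(v),\qquad -v_y=\kappa(u-v)\ \text{ on }y=0,\qquad -Du''+cu'=\mu(v-u).
\end{equation}
We call these the field equation, the exchange condition and the road equation. Supersolutions satisfy them with $\ge$, and subsolutions with $\le$. Pairs are compared componentwise, $u$ being located on $y=0$, and $U^t=U(\cdot+t,\cdot)$. A scalar function $E$ with $E_y(x,0)=0$ is identified with the pair $(E(\cdot,0),E)$, for which all exchange terms vanish. The letters $C,k$ denote positive constants.

Fix $\delta\in(0,\theta)$ such that $\theta_1<1-\delta$ and $f'\le0$ on $[1-\delta,\infty)$. For $0<\e<\delta/2$,
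\begin{equation}\label{feps}
f(\sigma+\e)-f(\sigma)\le C\e\,\mathbf 1_{[\theta/2,\,1-\delta]}(\sigma)\qquad(\sigma\in\R).
\end{equation}

\subsection{Compactness, sliding, monotonicity}

The road equation says that $u$ is the convolution of $v(\cdot,0)$ with a probability density. So $u$ has the same limits as $v(\cdot,0)$, and its H\"older norms are no larger. H\"older and Schauder estimates for the Robin problem \cite{GT} then bound solutions $0\le U\le1$ in $\mathcal C^{3,\alpha}$. The bound is uniform for bounded $c$, and independent of $D$, $\mu$ and, in strips, $L\ge1$.

The gradient bound and \eqref{limits} give $|\gamma(y)-\gamma(y')|\le C$ for $|y-y'|\le1$, so we may take $\gamma$ Lipschitz. A \emph{free wave} is a solution $0\le v\le1$ of the field equation in $\R^2$ satisfying \eqref{limits}. If $|y_n|\to\infty$, the translates $v(x+\gamma(y_n),y+y_n)$ of a wave or a free wave converge along a subsequence to a free wave, which we call a \emph{limit at infinity}.

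We use the strong maximum principle in the following local form. Let $W=(w_0,w)\ge0$ be a supersolution of \eqref{S} near some point, with $f(w)$ replaced by a bounded function times $w$. If $w_0(x)=0$, the road inequality gives $w(x,0)=0$. If $w$ vanishes at the point, then $W\equiv0$ nearby; on $y=0$ this follows from Hopf's lemma and the exchange condition. In particular $W$ cannot vanish where the field inequality is strict.

The next lemma is a version of the sliding method \cite{BN,BHM}.

\begin{lem}\label{slide}
Let $U_1,U_2$ be two waves, or two free waves, with speeds $c_1\ge c_2$ and curves $\gamma_1,\gamma_2$. If $c_1>c_2$, assume $\partial_xU_2\ge0$.
\begin{itemize}
\item[(i)] If $v_1\le v_2$ on $\{v_1\ge\delta\}\cap\{v_2\le1-\delta\}$, then $U_1\le U_2$.
\item[(ii)] Suppose $\gamma_1-\gamma_2$ is bounded from below. Then there is a least $t\in\R$ such that $U_1\le U_2^{t'}$ for all $t'\ge t$. There is a sequence $(y_n)$ along which $\gamma_1-\gamma_2$ is bounded, and the translates of $v_1$ and $v_2^t$ by $(\gamma_1(y_n),y_n)$ have the same limit. In particular $c_1=c_2$, and $U_1=U_2^t$ if $(y_n)$ is bounded.
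\end{itemize}
\end{lem}

\begin{proof}
Note that $U_2$ is a supersolution for the speed $c_1$.

(i) Suppose $M=\sup(U_1-U_2)>0$. Translate along a maximising sequence, in $x$ only if its ordinates are bounded. We obtain limits $\tilde U_1,\tilde U_2$ whose difference attains its maximum $M$. Where $\tilde v_1>\tilde v_2$ we have $\tilde v_1\le\delta$ or $\tilde v_2\ge1-\delta$, hence $f(\tilde v_1)\le f(\tilde v_2)$ and $\tilde v_1-\tilde v_2\le\delta$. The strong maximum principle gives $\tilde v_1-\tilde v_2\equiv M\in(0,\delta]$. But each $\tilde v_i$ tends to $0$ or $1$ as $x\to+\infty$, a contradiction.

(ii) On $K_t=\{v_1\ge\delta\}\cap\{v_2^t\le1-\delta/2\}$ we have $\gamma_1(y)-C\le x\le\gamma_2(y)+C-t$. So $K_t$ is empty for large $t$, and (i) applies. The ordering fails for very negative $t$, so the least $t$ exists. If $v_2^t-v_1\ge k>0$ on $K_t$, then (i) and the gradient bound would allow us to decrease $t$. Hence $v_2^t-v_1\to0$ along some sequence $(x_n,y_n)\in K_t$, and both $x_n-\gamma_i(y_n)$ are bounded. The strong maximum principle, applied to the limits of the translates, concludes.
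\end{proof}

Taking $g(x)$ for $U_2$, we obtain:
\begin{equation}\label{finger}
\text{a free wave whose curve $\gamma$ is bounded from below has speed at most $c_0$.}
\end{equation}

\begin{prop}\label{mono}
For every wave or free wave and every $M>0$, $\partial_xU$ has a positive lower bound on $\{|x-\gamma(y)|\le M\}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{slide}(ii) with $U_1=U_2=U$. The common limit is invariant under translation by $t$ and connects $0$ to $1$, so $t=0$. Hence $\partial_xU\ge0$. By the strong maximum principle the inequality is strict, both for $U$ and for its limits at infinity. Compactness gives the lower bound.
\end{proof}

From now on $\gamma$ is the level curve $v(\gamma(y),y)=\theta_1$. Its derivative $-v_y/v_x$ is bounded.

\subsection{Behaviour far from the road}

Results of the following type are known for bistable fronts in the whole plane \cite{HMR}.

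\begin{prop}\label{slope}
Every wave has speed $c\ge c_0$. As $y\to\infty$, $\gamma'(y)$ tends to a number $s\in\{-m(c),m(c)\}$, called the \emph{slope} of the wave, and $v(x+\gamma(y),y)\to G(x):=g(c_0x/c)$ uniformly in $x$.
\end{prop}

\begin{proof}
Let $w$ be a directional derivative of a free wave $\tilde v$, with $w\ge0$ on $\{\delta<\tilde v<1-\delta\}$. We claim that $w\ge0$ everywhere. Indeed $w\to0$ uniformly far from the level curve, so a negative infimum is attained after passing to a limit of translates. On $\{w<0\}$ we have $-\Delta w+cw_x=f'(\tilde v)w\ge0$. Thus $w$ would be a negative constant, which is absurd.

Let $s^+$ and $s^-$ be the upper and lower limits of $-v_y/v_x$ as $y\to\infty$ within $\{\delta<v<1-\delta\}$. They are finite by Proposition \ref{mono}. Take a limit at infinity $\tilde v$ along a sequence realising $s^+$. By the claim $s^+\tilde v_x+\tilde v_y\ge0$. This function vanishes at a point, hence everywhere. So $\tilde v$ is a function of $x-s^+y$, and the uniqueness of $(c_0,g)$ gives $c=c_0\sqrt{1+(s^+)^2}$. The same holds for $s^-$. Thus $c\ge c_0$ and $|s^\pm|=m(c)$.

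Suppose $s^-<s^+$, so that $c>c_0$. There are $b_n>a_n\to\infty$ with $\gamma'(a_n+\cdot)\to-m(c)$ and $\gamma'(b_n+\cdot)\to m(c)$ locally uniformly. The minimum of $\gamma$ on $[a_n,b_n]$ is then attained at a point $y_n$ whose distance to both ends tends to infinity. The limit along $(y_n)$ contradicts \eqref{finger}. Hence $s^-=s^+=s$, and by the claim every limit at infinity equals $G(x-sy)$.
\end{proof}

We next build exponential barriers. Let $c>0$ and let $\gamma$ be $K$-Lipschitz on $[0,\infty)$ or $[0,L]$. Extend it to $\R$ by even reflections and convolve it with a wide, even, compactly supported mollifier. We get a smooth $\Gamma$ with
$$|\Gamma-\gamma|\le C(K,c),\qquad|\Gamma'|\le K,\qquad|\Gamma''|\le c/2,\qquad\Gamma'=0\text{ at the endpoints}.$$
Set $z=x-\Gamma(y)$ and $\eta_0=c/\max(D,4(K+2)^2)$. For $0<\eta\le\eta_0$ and $0\le\rho\le\eta$, the function $E=e^{\eta z}\cosh(\rho y)$ satisfies $-DE_{xx}+cE_x\ge0$ and
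\begin{equation}\label{barrier}
\frac{-\Delta E+cE_x}{E}=c\eta+\eta\Gamma''-\eta^2(1+\Gamma'^2)+2\eta\rho\,\Gamma'\tanh(\rho y)-\rho^2\ge\frac{c\eta}4.
\end{equation}

\begin{lem}\label{decay}
Every wave satisfies $U\le Ce^{\eta_0z}$. So does every strip wave, with $\Gamma=0$ and $K=0$.
\end{lem}

\begin{proof}
Choose $C$ with $Ce^{\eta_0z}\ge1$ on $\{v\ge\theta\}$, and take $\eta=\eta_0$ and $\rho>0$. Then $U-CE$ has nonpositive upper limit at infinity. By the road inequality, a positive maximum would be attained by the field component. At that point $v<\theta$, so \eqref{barrier} contradicts the strong maximum principle. Let $\rho\to0$. In a strip take $\rho=0$ directly.
\end{proof}

By local elliptic estimates, the first and second derivatives of $U$ obey the same bound. Given $\eta$, we denote by $\omega(z)$ a smooth function with values in $(0,1]$, equal to $e^{\eta z}$ for $z\le-1$ and to $1$ for $z\ge1$.

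\subsection{Uniqueness}

Two waves with the same slope need not a priori stay at bounded distance from each other, so Lemma \ref{slide} does not apply. We slide in wide strips instead.

\begin{prop}\label{unique}
Two waves with the same speed $c$ and the same slope $s$ are translates of each other.
\end{prop}

\begin{proof}
Let $z=x-\Gamma(y)$ be associated with $U_1$. As $y\to\infty$ we have $\Gamma-\gamma_1\to0$, $\Gamma'\to s$ and $\Gamma''\to0$. Fix $0<\eta<c_0^2/c$ with $2\eta\le\eta_0$ for both waves.

\emph{Step 1: a barrier.} For small $\rho>0$ with $\rho\ne cs$, set
$$\mathcal M\varphi=-(1+s^2)\varphi''+(c+2s\rho)\varphi'-\rho^2\varphi-f'(G)\varphi,\qquad h(z)=e^{s\rho z/(1+s^2)}G'(z).$$
Differentiating $-(1+s^2)G''+cG'=f(G)$, we find
$$\mathcal Mh=\Lambda h,\qquad\Lambda=\frac{\rho(cs-\rho)}{1+s^2}\ne0.$$
The function $G'$ is a multiple of $e^{c_0^2z/c}$ near $-\infty$ and decays exponentially at $+\infty$. So for $\rho$ small, $h,h',h''=o(\omega)$ at both ends, and $\mathcal M\omega\ge k\omega$ for large $|z|$. For $A$ large we get $\mathcal M(\omega+Ah/\Lambda)=\mathcal M\omega+Ah\ge k\omega$ on $\R$. Cutting $h$ off far away yields a function $\varphi$, equal to $\omega$ outside a compact interval, with $\mathcal M\varphi>0$ on $\R$. It may change sign.

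Let $\Phi=\cosh(\rho y)\varphi(z)$ and $\mathcal L=-\Delta+c\partial_x-f'(v_1)$. We claim that outside a compact set $\mathcal K$,
\begin{equation}\label{Phi}
\mathcal L\Phi\ge k\cosh(\rho y)\,\omega(z),\qquad -D\Phi_{xx}+c\Phi_x\ge0\ \text{ on }y=0.
\end{equation}
For very negative $z$ this is \eqref{barrier}. For large $z$ it follows from $\rho^2<|f'(1)|$. For bounded $z$, $\mathcal L\Phi/\cosh(\rho y)\to\mathcal M\varphi$ uniformly as $y\to\infty$. This proves the claim.

On $\{0\le y\le n\}$ define
$$\overline U_n=U_1+\e\,\Phi/\cosh(\rho n).$$
Since $f\in\mathcal C^{1,1}$, the quadratic error in the field equation is at most $C\e^2\omega(z)\cosh(\rho y)/\cosh(\rho n)$. So for $\e$ small, independently of $n$, \eqref{Phi} shows that $\overline U_n$ is a supersolution outside $\mathcal K$, strict in the field. It is also positive, and $\overline U_n\to U_1$ locally uniformly as $n\to\infty$.

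\emph{Step 2: the line $y=n$.} Let $\tau_n=\gamma_2(n)-\gamma_1(n)$ and fix $a>0$. Reduce $\e$ so that $G(z)+\e\varphi(z)>G(z-a)$ on $\R$. Then for large $n$
\begin{equation}\label{top}
v_2(x+\tau_n-a,n)<\overline v_n(x,n)\qquad(x\in\R).
\end{equation}
For bounded $z$ this follows from Proposition \ref{slope}. For very negative $z$ the left side is at most $Ce^{2\eta z}<\e\omega(z)$, and for large $z$ the right side exceeds $1$, in both cases uniformly in $n$.

\emph{Step 3: sliding.} Suppose that $U_2$ is not a translate of $U_1$. In $\{0\le y\le n\}$ we have $\overline U_n>1$ for large $x$, while $\overline U_n\ge k_ne^{\eta x}$ for $x\le0$ and $U_2\le C_ne^{2\eta x}$. Hence there is a largest $t_n$ with $U_2^{t_n}\le\overline U_n$, and the two pairs touch at some point.

If $t_n\le\tau_n-a$, this point lies in $\mathcal K$, by \eqref{top} and Step 1. If that happened for infinitely many $n$, the corresponding $t_n$ would be bounded, because $0<U_1<1$. In the limit a translate of $U_2$ would touch $U_1$ from below, and so be equal to it. Therefore $U_2^{\tau_n-a}\le\overline U_n$ for all large $n$.

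Letting $n\to\infty$ and then $a\to0$, we find that $\tau^+=\limsup\tau_n<+\infty$ and $U_2^t\le U_1$ for all $t<\tau^+$. Exchanging the two waves, $\tau^-=\liminf\tau_n>-\infty$ and $U_1\le U_2^t$ for all $t>\tau^-$. Thus $U_2^{\tau^+}\le U_1\le U_2^{\tau^-}\le U_2^{\tau^+}$, a contradiction.
\end{proof}

\section{From the strip to the half-plane}\label{exist}

\subsection{Uniform bounds}

Integrating the equations of the strip wave gives
$$c_L\Big(L+\frac\kappa\mu\Big)=\iint f(v)\ge\frac1{|v_x|_\infty}\iint f(v)v_x=\frac L{|v_x|_\infty}\int_0^1f.$$
As $c_L$ is bounded, so is $|v_x|_\infty$. Hence $c_L$ stays in a compact subset of $(0,\infty)$ for $L\ge1$.

Let $L_n\to\infty$. We consider solutions $U_n$ of \eqref{S} in $\{0\le y\le L_n\}$ of one of two kinds.
\begin{itemize}
\item[(N)] $U_n$ is the strip wave for a diffusivity $D_n\to D>0$, and its speed $c_n$ tends to some $c>0$.
\item[(D)] $D$, the speed $c_n=c>0$, and a wave $U_*$ of any speed are fixed. We have $0\le U_n\le U_*$ and $\partial_xU_n\ge0$, with $v_n=v_*$ on $y=L_n$ and $U_n\to1$ as $x\to+\infty$.
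\end{itemize}
The danger is a limit whose value at $x=-\infty$ lies in $(0,\theta]$. To exclude it we follow an idea of Zlato\v s \cite{Z}: just above $\theta$ the reaction is too weak to keep up with the front.

\begin{prop}\label{compact}
For large $n$, the set $\{v_n=\theta_1\}$ is a graph $x=\gamma_n(y)$ with uniformly bounded slope, and \eqref{limits} holds uniformly in $n$. Hence a subsequence of $U_n(\cdot+\gamma_n(0),\cdot)$ converges to a wave of speed $c$.
\end{prop}

\begin{proof}
\emph{Step 1.} We show that for each $\e>0$ and all large $n$,
\begin{equation}\label{steep}
\partial_xv_n\ge k_\e>0\quad\text{on }\{\theta+\e\le v_n\le1-\e\}.
\end{equation}
Otherwise some limit of translates has $\theta<\tilde v(p)<1$ and $\tilde v_x(p)=0$ at a point $p$. In case (N) we first reflect across $y=L_n$.

If the limit is defined in the plane, or in the half-plane with the road, the strong maximum principle gives $\partial_x\tilde U\equiv0$. So $\tilde v=V(y)$ is bounded and concave, with $V'(0)=0$ if the road is present. It is therefore constant, which contradicts $f(\tilde v(p))>0$.

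In case (D) the limit may also be defined in a lower half-plane. Then $\tilde v\le\tilde v_*$ with equality on the boundary, where $\tilde v_*$ is the corresponding limit of $v_*$. As $\tilde v(p)>0$, $\tilde v_*$ is a free wave or the constant $1$. In both cases $p$ is an interior point, so $\tilde v=V(y)$ and $\tilde v_*\equiv1$. A bounded concave function on a lower half-line is nonincreasing, so $V\equiv1$. This contradiction proves \eqref{steep}.

Consequently $\gamma_n$ is well defined and $K$-Lipschitz, with $K$ independent of $n$. Moreover $v_n\ge1-\e$ for $x\ge\gamma_n+1/k_\e$, and $v_n<\theta+\e$ for $x\le\gamma_n-1/k_\e$.

\emph{Step 2.} Let $z=x-\Gamma_n(y)$. Fix $\eta>0$, independent of $n$, smaller than the exponents $\eta_0$ associated with the $\gamma_n$ and, in case (D), with $U_*$. Fix a small $\e$ such that $f(\sigma)<c_n\eta\sigma/4$ for $0<\sigma\le\theta+\e$. By Lemma \ref{decay}, $U_ne^{-\eta z}\to0$ as $x\to\pm\infty$ for each $n$. Let $A_n$ be its maximum.

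The pair $A_ne^{\eta z}-U_n\ge0$ vanishes somewhere, hence at a point $p$ of the field. By \eqref{barrier} with $\rho=0$ and the strong maximum principle, either $v_n(p)\ge\theta+\e$, or we are in case (D) and $p$ lies on $y=L_n$. In the first case $z(p)\ge-C$ by Step 1. In the second, $v_n(p)\le Ce^{\eta z(p)}$ by Lemma \ref{decay} for $U_*$. Either way $A_n\le C$, so $U_n\le Ce^{\eta z}$ uniformly in $n$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We first note the following fact.
\begin{equation}\label{rigid}
\begin{gathered}\text{If a wave $U_1$ has positive slope, then every wave $U_2$}\\\text{with $c_2\le c_1$ has the same speed and slope as $U_1$.}\end{gathered}
\end{equation}
Indeed $s_2\le m(c_2)\le m(c_1)=s_1$. If $s_2<s_1$, then $\gamma_1-\gamma_2\to+\infty$, so the sequence in Lemma \ref{slide}(ii) is bounded. Then $U_1$ is a translate of $U_2$, which is absurd.

\emph{The minimal speed.} By Proposition \ref{compact}, every limit point of $c_L$ as $L\to\infty$ is the speed of a wave. Let $c_*$ be the largest one and $U_*$ a corresponding limit of strip waves $U_n$. Then $c_*\ge c_0$ by Proposition \ref{slope}.

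Suppose the slope of $U_*$ is negative, so that $c_*>c_0$. Then the minimum of $\gamma_n$ on $[0,L_n]$ is attained at points $y_n\to\infty$. Reflect $v_n$ across $y=L_n$ and translate by $(\gamma_n(y_n),y_n)$. By Proposition \ref{compact}, the limit is a free wave of speed $c_*$ whose curve is bounded from below, contrary to \eqref{finger}. (A similar argument locates the leading edge in \cite{CR}.)

So the slope of $U_*$ is $m(c_*)$. Use \eqref{rigid} if $c_*>c_0$, and Proposition \ref{slope} if $c_*=c_0$. In both cases no wave is slower than $c_*$, and all waves of speed $c_*$ have slope $m(c_*)$. In particular $c_L\to c_*$. Applying \eqref{rigid} with $U_2=U_*$, every wave of speed $c>c_*$ has slope $-m(c)$. Proposition \ref{unique} now gives uniqueness at every speed.

\emph{Existence for $c>c_*$.} Fix $L\ge1$ and $A>\operatorname{Lip}f$. Start from $U^{(0)}=U_*$, and let $U^{(j+1)}$ be the bounded solution in $\{0\le y\le L\}$ of the decoupled linear problem
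\begin{gather*}
(-\Delta+c\partial_x+A)v=f(v^{(j)})+Av^{(j)},\qquad -Du''+cu'+\mu u=\mu v^{(j)}(\cdot,0),\\
-v_y+\kappa v=\kappa u^{(j)}\ \text{ on }y=0,\qquad v=v_*\ \text{ on }y=L.
\end{gather*}
The scheme preserves order and monotonicity in $x$, and $U_*$ is a supersolution for the speed $c$. So $U^{(j)}$ decreases to a solution $0\le U\le U_*$ of \eqref{S} with $\partial_xU\ge0$. As $x\to+\infty$, $v$ tends to a concave function $V(y)\le1$ with $V'(0)=0$ and $V(L)=1$, that is, to $1$. These solutions are of kind (D), and Proposition \ref{compact} yields a wave of speed $c$. \qed

\section{Dependence of the speed on $D$}\label{dep}

\subsection{An inequality between level sets}

We take the value of the solution as an independent variable, as is classical for one-dimensional fronts \cite{FM,BD}. Let $U_1,U_2$ be two strip waves of width $L$, or two waves restricted to $y\le L$, with parameters $(c_1,D_1)$ and $(c_2,D_2)$. Fix $a,b>0$, $\lambda\ge0$ and a small $\e>0$. For $\sigma\in I=(0,1-\e)$ define $X_i(\sigma,y)$ and $Y_i(\sigma)$ by
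$$v_1(X_1,y)=u_1(Y_1)=\sigma+\e,\qquad v_2(X_2,y)=u_2(Y_2)=\sigma.$$
Set $(P_i,Q_i)=\nabla v_i(X_i,y)$, $p_i=u_i'(Y_i)$, and
\begin{gather*}
Z=e^{-aX_1+bX_2-\lambda y},\qquad Z_0=e^{-aY_1+bY_2},\\
R_{A_1,A_2}(P_1,P_2)=c_1P_1-c_2P_2+\frac12\big(A_1P_1^2-A_2P_2^2\big)\Big(\frac b{P_2}-\frac a{P_1}\Big).
\end{gather*}

\begin{lem}\label{level}
We have
\begin{multline*}
\int_0^L\!\!\int_IZ\Big[R_{1,1}(P_1,P_2)-\frac{\lambda^2P_1}{2a}-f(\sigma+\e)+f(\sigma)\Big]d\sigma\,dy\\
+\frac\kappa\mu\int_IZ_0\,R_{D_1,D_2}(p_1,p_2)\,d\sigma\le\int_I\big[(Q_1-Q_2)Z\big]_{y=L}\,d\sigma.
\end{multline*}
\end{lem}

\begin{proof}
In this proof $U_1$ stands for $U_1-\e$. On $I$, the functions $X_1,Y_1$ are bounded from below and tend to $+\infty$ at the right end. The functions $X_2,Y_2$ are bounded from above and tend to $-\infty$ at the left end. So $Z$ and $Z_0$ vanish at both ends. Since $\partial_\sigma X_i=1/P_i$ and $Y_i'=1/p_i$, the functions $Z/P_i$ and $Z_0/p_i$ are integrable. This justifies the integrations by parts below.

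In the variables $(\sigma,y)$ we have $\Delta v_i=\frac12\partial_\sigma(P_i^2+Q_i^2)+\partial_yQ_i$. The difference of the field equations is thus
$$-\tfrac12\partial_\sigma(P_1^2+Q_1^2-P_2^2-Q_2^2)-\partial_y(Q_1-Q_2)+c_1P_1-c_2P_2=f(\sigma+\e)-f(\sigma).$$
Multiply by $Z$ and integrate by parts, using
$$Z_\sigma=Z\Big(\frac b{P_2}-\frac a{P_1}\Big),\qquad Z_y=Z\Big(\frac{aQ_1}{P_1}-\frac{bQ_2}{P_2}-\lambda\Big).$$
The interior terms on the left add up to $Z$ times
$$R_{1,1}+\frac12(Q_1-Q_2)^2\Big(\frac a{P_1}+\frac b{P_2}\Big)-\lambda(Q_1-Q_2)\ \ge\ R_{1,1}-\frac{\lambda^2P_1}{2a}.$$
On $y=0$ we have $Q_i=\kappa(\sigma-u_i(X_i))$, so the boundary term there is $\kappa J_1$, where
$$J_1=\int_I\big[u_2(X_2)-u_1(X_1)\big]Z(\sigma,0)\,d\sigma.$$
In the same way the road equations give $\int_IZ_0R_{D_1,D_2}+\mu J_2=0$, where
$$J_2=\int_I\big[v_2(Y_2,0)-v_1(Y_1,0)\big]Z_0(\tau)\,d\tau.$$

It remains to prove $J_1+J_2\ge0$. We work on $y=0$ with all levels in $(-\e,1)$. Set $X_1=Y_1=+\infty$ at levels $\ge1-\e$ and $X_2=Y_2=-\infty$ at levels $\le0$, so that $Z=Z_0=0$ outside $I$. Let
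$$\chi(\sigma,\tau)=\mathbf 1_{\{Y_2(\tau)<X_2(\sigma)\}}-\mathbf 1_{\{Y_1(\tau)<X_1(\sigma)\}}.$$
For $\sigma\in I$ we have $\int\chi\,d\tau=u_2(X_2)-u_1(X_1)$. For $\tau\in I$ we have $\int\chi\,d\sigma=v_1(Y_1,0)-v_2(Y_2,0)$. Hence
$$J_1+J_2=\iint\chi(\sigma,\tau)\big[Z(\sigma,0)-Z_0(\tau)\big]d\sigma\,d\tau.$$
Where $\chi=1$ we have $X_2>Y_2$ and $X_1\le Y_1$, so $Z\ge Z_0$. Where $\chi=-1$ we have likewise $Z\le Z_0$. The integrand is therefore nonnegative.
\end{proof}

\begin{lem}\label{alg}
Let $D_1\ne D_2$ and $c_1=c_2\max(1,\sqrt{D_1/D_2})>0$. There are $a,b>0$ such that $R_{1,1}\ge0$ and $R_{D_1,D_2}\ge0$ on $(0,\infty)^2$. If $D_1<D_2$, then moreover $a-b=c_1$ and $R_{D_1,D_2}>0$.
\end{lem}

\begin{proof}
With $r=c_1P_1/(c_2P_2)$ and $\ell(r)=bc_2r-ac_1$,
$$\frac{2r}{c_2P_2}R_{A_1,A_2}=2r(r-1)+\Big(\frac{A_1}{c_1^2}r^2-\frac{A_2}{c_2^2}\Big)\ell(r).$$
For one of the two pairs $(A_1,A_2)$, the numbers $A_i/c_i^2$ have a common value $\alpha$. For the other they are $\beta_1<\beta_2$. Let $r_0=\sqrt{\beta_2/\beta_1}>1$ and choose
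$$\ell(r)=\frac{2(r-1)}{\beta_2-\beta_1}+\frac{r-r_0}{\alpha(r_0-1)}.$$
Then $\ell'>0>\ell(0)$, so $a,b>0$. Also $\ell(1)=-1/\alpha$. For the first pair the expression above equals $(r-1)^2[1+\alpha\ell'\cdot(r+1)]\ge0$. For the second it equals
$$\frac{2(r-1)^2(\beta_2+\beta_1r)}{\beta_2-\beta_1}+\frac{\beta_1(r+r_0)(r-r_0)^2}{\alpha(r_0-1)}>0.$$
If $D_1<D_2$, the first pair is $(1,1)$, and $\ell(1)=-c_1^2$ reads $a-b=c_1$.
\end{proof}

\subsection{Monotonicity}

\begin{prop}\label{monoD}
If $D_1<D_2$, then $c_L(D_1)\le c_L(D_2)\le\sqrt{D_2/D_1}\,c_L(D_1)$. The same holds for $c_*$, and $c_*(D_1)<c_*(D_2)$ whenever $c_*(D_2)>c_0$.
\end{prop}

\begin{proof}
For the first assertion it suffices to show, for all $D_1\ne D_2$, that $c_1\le\bar c:=c_2\max(1,\sqrt{D_1/D_2})$, where $c_i=c_L(D_i)$. Suppose not. Take $a,b$ from Lemma \ref{alg} for the speeds $\bar c,c_2$. Then $R_{1,1}\ge(c_1-\bar c)P_1$ and $R_{D_1,D_2}\ge0$. For $\sigma\in[\theta/2,1-\delta]$, $P_1$ has a positive lower bound independent of $\e<\delta/2$. By \eqref{feps}, the left side in Lemma \ref{level} is positive for $\lambda=0$ and $\e$ small. The right side vanishes by the Neumann condition, a contradiction. Letting $L\to\infty$ gives the inequalities for $c_*$.

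Suppose now that $D_1<D_2$ and $c_*(D_1)=c_*(D_2)=c>c_0$. Apply Lemma \ref{level} to the two waves of speed $c$, with $\lambda=0$ and $a,b$ from Lemma \ref{alg}. Both waves have slope $m=m(c)>0$ and $a-b=c$, so $Z\le C_\e e^{-cmy/2}$. For $\sigma\in[\theta/2,1-\delta]$ the constant is independent of $\e$. Letting $L\to\infty$ and using \eqref{feps}, we get $\int_IZ_0R_{D_1,D_2}\le C\e$. As $\e\to0$, Fatou's lemma contradicts $R_{D_1,D_2}>0$.
\end{proof}

In particular $c_*$ is continuous and $c_*(D)/\sqrt D$ is nonincreasing.

\begin{prop}\label{largeD}
We have $\lim_{D\to\infty}c_*(D)/\sqrt D>0$.
\end{prop}

\begin{proof}
Otherwise there are strip waves with $D_n,L_n\to\infty$ and $\hat c_n=c_n/\sqrt{D_n}\to0$. Rescale $x$ by $\sqrt{D_n}$ and normalise by $u_n(0)=\theta_1$. The equations become
$$-D_n^{-1}\partial_{xx}v_n-\partial_{yy}v_n+\hat c_n\partial_xv_n=f(v_n),\qquad-u_n''+\hat c_nu_n'=\mu(v_n-u_n).$$
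Along a subsequence $u_n\to\tilde u$ locally uniformly. For a test function $\chi\ge0$ of integral $1$, the average $V_n(y)=\int v_n(x,y)\chi(x)dx$ satisfies
$$-V_n''=\int f(v_n)\chi+o(1),\qquad V_n'(0)=\kappa\Big(V_n(0)-\int u_n\chi\Big)=-\frac\kappa\mu\int u_n\chi''+o(1).$$
Any $\mathcal C^1_{loc}$ limit $V$ is bounded and concave on $[0,\infty)$, so $V'(0)\ge0$. As $\chi$ is arbitrary, $\tilde u$ is concave on $\R$, hence equal to $\theta_1$. Then $V'(0)=0$ and $V\equiv\theta_1$. So $v_n(\cdot,y)\to\theta_1$ in the sense of distributions, and pointwise by monotonicity in $x$. This gives $V''=-f(\theta_1)\ne0$, a contradiction.
\end{proof}

\subsection{The threshold}

Let $D_*=\sup\{D:c_*(D)=c_0\}$. In view of Propositions \ref{monoD} and \ref{largeD}, the next two propositions complete the proof of Theorem \ref{T2}. Define $q$ by $g'=q(g)$, so that $q(\sigma)=c_0\sigma$ on $[0,\theta]$. The primitives $F$ of $f$ and $\Pi$ of $q$ vanishing at $0$ satisfy $F=c_0\Pi-q^2/2$. For $\alpha>0$, the pair
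\begin{equation}\label{Xi}
\Xi=(\xi_0,\xi),\qquad\xi(y)=1+\alpha(1-y)_+^3,\qquad\xi_0=\xi(0)+3\alpha/\kappa
\end{equation}
satisfies the exchange condition.

\begin{prop}
We have $c_*(2)=c_0$ and $D_*>2$.
\end{prop}

\begin{proof}
If $D=2$ and $6\alpha<c^2/4$, then $e^{cx/2}\Xi$ is a supersolution of \eqref{S} with $f=0$, strict in the field and on the road. So is $e^{\beta x}\Xi$ for some $\beta>c/2$, and this persists for nearby values of $(c,D)$. For such parameters and $L\ge1$, the proof of Lemma \ref{decay} shows that the strip wave and its derivatives are $O(e^{\beta x})$. All the integrals below therefore converge.

We use the weighted energy of \cite{FM}. Multiply the field equation by $e^{-cx}v_x$ and the road equation by $\frac\kappa\mu e^{-cx}u'$. Integrating, adding and dividing by $c$, we get
$$\iint e^{-cx}\Big(\frac{|\nabla v|^2}2-F(v)\Big)+\frac\kappa2\int_{y=0}e^{-cx}(u-v)^2=\frac{\kappa(D-2)}{2\mu}\int e^{-cx}u'^2.$$
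On each horizontal line,
$$\int e^{-cx}\Big(\frac{v_x^2}2-F(v)\Big)=\frac12\int e^{-cx}(v_x-q(v))^2+(c-c_0)\int e^{-cx}\Pi(v).$$
Hence, if $c\ge c_0$,
\begin{equation}\label{energy}
\mathcal E:=\iint e^{-cx}\big(v_y^2+(v_x-q(v))^2\big)+\kappa\int_{y=0}e^{-cx}(u-v)^2\le\frac{\kappa(D-2)}\mu\int e^{-cx}u'^2.
\end{equation}
No wave or strip wave has $u\equiv v(\cdot,0)$, because bounded solutions of $Du''=cu'$ are constant. So \eqref{energy} gives $c_L(2)<c_0$, and $c_*(2)=c_0$.

Suppose $D_*=2$. Then there are strip waves with $D_n\downarrow2$, $L_n\to\infty$ and $c_0<c_n\to c_0$. By Proposition \ref{compact} we may assume that they converge to a wave. Dropping the index $n$, we have $\mathcal E\ge k$, and $v\le\theta$ on $(-\infty,-M]\times[0,1]$, with $k,M$ independent of $n$. For $y\le1$,
$$\Big(c_0-\frac c2\Big)\int_{-\infty}^{-M}e^{-cx}v^2=\int_{-\infty}^{-M}e^{-cx}v\,(q(v)-v_x)+\frac12e^{cM}v(-M,y)^2.$$
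The region $x>-M$ contributes a bounded amount, so Cauchy--Schwarz gives $\iint_{y<1}e^{-cx}v^2\le C(\mathcal E+1)\le C\mathcal E$. The terms $v_y^2$ and $(u-v)^2$ in $\mathcal E$ then give $\int e^{-cx}(v(x,0)^2+u^2)\le C\mathcal E$. Multiplying the road equation by $e^{-cx}u$, we obtain $\int e^{-cx}u'^2\le C\mathcal E$. Now \eqref{energy} reads $1\le C(D_n-2)$, a contradiction.
\end{proof}

\begin{prop}
We have $D_*\to2$ as $\mu\to\infty$.
\end{prop}

\begin{proof}
Fix $D$ and suppose that $c_*(D)=c_0$ along a sequence $\mu\to\infty$. We must show that $D\le2$. Let $U_2$ be the wave of speed $c_0$ with $v_2(0,0)=\theta_1$, and let $U_1=(g,g)$. The pair $U_1$ satisfies the field equation, the exchange condition, and the road equation with its left side deleted. So the proof of Lemma \ref{level} applies, with the terms $c_1p_1$ and $D_1p_1^2$ deleted from $R_{D_1,D_2}$. Take $\lambda=\mu^{-2}$ and $a=c_0+b$, for which
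$$R_{1,1}=\frac12(P_1-P_2)^2\Big(\frac a{P_1}+\frac b{P_2}\Big).$$

Since $\gamma_2=o(y)$, we have $Z\le C_{\e,\mu}e^{-\lambda y/2}$ for $b\le1$. Let $L\to\infty$, then $b\to0$, then $\e\to0$. Put $\zeta(\sigma)=e^{-c_0g^{-1}(\sigma)}$. The function $\zeta q$ is bounded and $Dp_2^2/(2q)-p_2\ge-q/(2D)$, so \eqref{feps} and Fatou's lemma give
\begin{equation}\label{mu}
\int_0^\infty\!\!\int_0^1e^{-\lambda y}\zeta\,\frac{(P_2-q)^2}{2q}\,d\sigma\,dy+\frac\kappa\mu\int_0^1\zeta\Big(\frac{Dp_2^2}{2q}-p_2\Big)d\sigma\le\frac C{\mu^2},
\end{equation}
with $C$ independent of $\mu$. In particular the first integral tends to $0$ as $\mu\to\infty$.

The $\mathcal C^{3,\alpha}$ bounds are uniform in $\mu$, so the road equation gives $u_2-v_2(\cdot,0)\to0$. Along a subsequence, $v_2$ converges to a solution $\tilde v$ of the field equation with $\tilde v_y(\cdot,0)=0$ and $\tilde v(0,0)=\theta_1$. The concavity argument in Step 1 of Proposition \ref{compact} shows that $\tilde v_x>0$. The first integral in \eqref{mu} then forces $\tilde v_x=q(\tilde v)$, so $\tilde v(\cdot,0)=g$. Hence $u_2\to g$ in $\mathcal C^1_{loc}$, and $p_2\to q$ pointwise. Multiplying \eqref{mu} by $\mu$ and using Fatou's lemma again, we get $(D/2-1)\int_0^1\zeta q\le0$.
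\end{proof}

\section{The Cauchy problem}\label{cauchy}

We now prove Theorem \ref{T3}. Let $U(t)$ solve \eqref{S} with $c\partial_x$ replaced by $\partial_t$. For well-posedness and the comparison principle we refer to \cite{BRR1,DR}. Let $U_*$ be the wave of speed $c_*$, and set $m=m(c_*)$ and $N=c_*/c_0=\sqrt{1+m^2}$. On the closed half-plane define
$$H(p)=\max_{\nu\in\mathcal N}\nu\cdot p,\qquad\mathcal N=\{\nu\in\mathbb S^1:\nu_2\ge m/N\}.$$
The ends of the arc $\mathcal N$ are $\nu^\pm=(\pm1,m)/N$. We have $H(p)=|p|$ in the cone over $\mathcal N$, and $H=(|x|+my)/N$ elsewhere. Thus $\mathcal W=\{H\le c_0\}$. The function $H$ is $1$-Lipschitz, and $\mathcal C^1$ away from $0$, with $\nabla H\in\mathcal N$ and $\nabla H=\nu^\pm$ on the road.

\subsection{Upper bound}

Let $c'>c_0$ and $c=Nc'$. By \eqref{feps} and Proposition \ref{mono}, $U_*+\e$ is a supersolution for the speed $c$ when $\e$ is small. Likewise $g+2\e$ is a supersolution of the field equation for the speed $c'$. Comparison in both directions gives $U\le U_*(ct-|x|+C,y)+\e$, which proves the bound on $u$.

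For $\nu\in\mathcal N$ we have $|\nu_1|\le1/N$. So for $C'$ large, independent of $\nu$, the function $g(c't-\nu\cdot p+C')+2\e$ lies above $v$ on $y=0$ and at $t=0$. The scalar maximum principle yields $v\le g(c't-H(p)+C')+2\e$. As $c'-c_0$ and $\e$ are arbitrarily small, the upper bound follows.

\subsection{Lower bound}

We propagate dilates of $\mathcal W$ by steps of fixed duration, in the manner of Weinberger \cite{W}. Let $S_l(p)$ be the square with centre $p=(x_p,y_p)$ and half-side $l$, intersected with the closed half-plane.

\emph{Step 1: localisation.} Let $A=2+D+\operatorname{Lip}f$. Suppose $\underline U\le1$ is a subsolution in $S_l(p)$ for $t\ge0$, with $\underline U(0)\le U(t_0)$ there. Subtracting $e^{At}\cosh(x-x_p)\cosh(y-y_p)/\cosh l$ from both components leaves a subsolution, which is nonpositive on the sides of the square. Hence
\begin{equation}\label{local}
U(t_0+t,p)\ge\underline U(t,p)-e^{At}/\cosh l.
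\end{equation}
Given $\theta'\in(\theta,1)$, the pair $1-(1-\theta')e^{-kt}\Xi$ is a subsolution if $\alpha$ in \eqref{Xi} and then $k$ are small. Indeed $f(\sigma)/(1-\sigma)$ has a positive lower bound on $[(\theta+\theta')/2,1)$, and $\xi_0>\xi(0)$. So for every $\e>0$ there are $T_0,l_0$ such that
\begin{equation}\label{recover}
U(t_0)\ge\theta'\text{ on }S_{l_0}(p)\quad\Longrightarrow\quad U(t_0+T_0,p)\ge1-\e.
\end{equation}

\emph{Step 2: subsolutions with straight fronts.} Let $0<c'<c_0$ and $c=Nc'$. Define $z$ and $\omega$ from the curve $\gamma$ of $U_*$ and the speed $c$, with $\eta=\eta_0$. For small $\e$, the pair $U^\flat=U_*-\e-\e\omega(z)$ is a subsolution for the speed $c$, and
$$-\Delta v^\flat+cv^\flat_x-f(v^\flat)\le-k\omega(z).$$
This follows from \eqref{barrier} for very negative $z$, and from $f'(1)<0$ for large $z$. For bounded $z$, the term $(c_*-c)\partial_xU_*$ dominates all the $O(\e)$ errors, in the field and on the road.

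Let $\Sigma$ be the even extension of $\gamma(y)-my$, convolved with an even mollifier. Then $\Sigma'(0)=0$. Since $\gamma'\to m$, the derivatives $\Sigma'$ and $\Sigma''$ are uniformly small when the mollifier is wide. The first and second derivatives of $v^\flat$ are $O(\omega)$, so $\tilde U(x,y)=U^\flat(x+\Sigma(y),y)$ is still a subsolution. For some $M$, it is nonpositive where $x-my\le-M$, and at least $1-3\e$ where $x-my\ge M$.

For $r>0$, consider
$$\tilde U\big(N(r+c't)-M\mp x,\,y\big)\quad(\nu=\nu^\pm),\qquad g(r+c't-M-\nu\cdot p)-\e\quad(\nu\in\mathcal N).$$
The first is a subsolution of the evolution system and the second, by \eqref{feps}, of its field equation. Both are at most $1-\e$. After enlarging $M$, both are nonpositive where $\nu\cdot p\ge r+c't$, and at least $1-3\e$ where $\nu\cdot p\le r+c't-2M$.

\emph{Step 3: iteration.} Fix $T>0$. We claim that for all large $r$, if $U(t_0)\ge1-\e$ on $\{H\le r+1\}$, then
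\begin{equation}\label{step}
U(t_0+t)\ge1-4\e\ \text{ on }\{H\le r+c't-2M\}\qquad(0\le t\le2T).
\end{equation}
Choose $l$ with $e^{2AT}\le\e\cosh l$. Given $p$, take a point $p_0\ne0$ of $S_l(p)$, on the road if the square meets it, and let $\nu=\nabla H(p_0)$. By homogeneity $H(p_0)=\nu\cdot p_0$, and the oscillation of $\nabla H$ on $S_l(p)$ tends to $0$ as $|p|\to\infty$. So $H(p')\le\nu\cdot p'+1$ on $S_l(p)$ for large $|p|$. For the remaining $p$, $S_l(p)\subset\{H\le r\}$ once $r$ is large.

In both cases the subsolutions of Step 2 with direction $\nu$ start below $U(t_0)$ on $S_l(p)$. We use the first one if the square meets the road, and the second otherwise. Since $\nu\cdot p\le H(p)$, \eqref{local} gives \eqref{step}.

Take $\e$ so small that $1-4\e>\theta$, let $T_0,l_0$ be given by \eqref{recover} with $\theta'=1-4\e$, and take $T\ge T_0$ large. By \eqref{step} and \eqref{recover}, the hypothesis of the claim holds again at time $t_0+T+T_0$, with $r$ replaced by $r+c'T-2M-2l_0-1$. The constants $T_0,M,l_0$ do not depend on $T$.

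Given $c''<c'$, we choose $T$ large and iterate. This gives $U(t)\ge1-4\e$ on $\{H\le c''t\}$ for all large $t$. The iteration can be started if $U\to1$ locally uniformly, and also, by \eqref{recover}, if the data are at least some $\theta'>\theta$ on a large half-disc. One more use of \eqref{recover} gives $U\to1$ uniformly on $\{H\le c'''t\}$ for every $c'''<c''$. Such large data therefore converge locally uniformly to $1$. Since $c'''$ can be taken arbitrarily close to $c_0$, Theorem \ref{T3} is proved. \qed

\end{document}
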